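\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Convergence of the Merger Time and Last Orbit of Binary Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the time at which a common apparent horizon forms in a
binary black hole evolution converges together with the evolved fields.
The result covers mergers from all puncture data, in every smooth gauge,
with no non-degeneracy assumption on the new horizon. For generic gauges
the merger time converges at the same order as the fields. When the new
horizon is embedded we also find the leading error of the merger time and
of the duration of the last orbit, and their first variation under a change
of slicing. Finally, we give a horizon finder that needs no initial guess
and provably locates the merger.
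\end{abstract}

\maketitle

\emph{Introduction.}
Gravitational waves from merging black holes (BHs) have been observed since
2015~\cite{LIGO}, and their interpretation rests on numerical solutions of
the Einstein equations. Among the first studies of the accuracy of such
solutions was that of Diener \emph{et al.}~\cite{Diener}. They evolved a
data set for which an earlier run~\cite{BTJ} had located no common apparent
horizon (AH), and found that trajectories computed in three gauges
extrapolate to nearly the same limit. Their best run gave a last orbit of
about $59M$, counted back from the time $T\approx124M$ at which a common AH
was first detected. Simulations have since become far longer and more
accurate~\cite{Szilagyi,SpEC}. The convergence of $T$ is still assessed
empirically, sometimes through a proxy such as a fixed coordinate
separation~\cite{RIT}.

Convergence of the fields does not obviously imply convergence of $T$. A
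strictly stable AH is controlled by the implicit function
theorem~\cite{AMS}, but the common AH appears by a jump, typically with a
degenerate stability operator. The closest rigorous work is that of
Andersson, Mars, Metzger and Simon~\cite{AMMS}. They proved that trapped
regions persist, and described the neighbourhood of a new horizon assuming
that its shear does not vanish identically. Xie and Prasad~\cite{XP} and
Booth, Cox and Okpala~\cite{BCO} have recently analysed horizon formation as
a bifurcation. These local descriptions do not exclude that a small error
creates a common AH of another shape at a much earlier time. Nor does the
failure of a fast finder show that no AH exists~\cite{SHP}. We know of no
earlier convergence theorem for $T$.

Here we show that an error $\varepsilon$ in the fields changes $T$ by at most
$C\varepsilon^{1/m}$, with $m$ finite in every gauge and $m=1$ in generic
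gauges (Theorem~1). The main step is to prove that the common AH cannot be
born on a non-expanding horizon, which removes the need for an assumption on
the shear. We then compute the leading error of $T$ and of the last orbit
(Theorem~2), and give a finder with a guarantee (Theorem~3).

The results are analytical, and we report no simulations. We take the
convergence of the evolution scheme as given, and do not supply a new
numerical value in place of $59M$.

\emph{Methods.}
Let $(\mathcal M,g)$ be a simply connected, real-analytic vacuum spacetime.
The maximal development of any puncture data~\cite{BB} is of this kind,
whatever the masses, momenta and spins. Indeed, the data are analytic away
from the punctures by elliptic regularity, and analyticity propagates in wave
coordinates~\cite{AlMe}.

A \emph{gauge} is a system of smooth coordinates $(t,x)$, with spacelike
slices, on a neighbourhood of a compact set $[0,t_1]\times D$. Here $D$ is a
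closed ball $B_0\subset\mathbb R^3$ from which the interiors of two disjoint
smooth balls $B_1,B_2$ have been excised. The coordinates need not be analytic
or obey any equation. We write $\alpha$ for the lapse, $n$ for the future unit
normal, and $q(t)=(\gamma,K)$ for the data on a slice, with
$K=\frac12\mathcal L_n\gamma$.

A surface with outward unit normal $\nu$ has null normal $\ell=n+\nu$ and null
second fundamental form $\chi$. The trace-free part of $\chi$ is the shear
$\sigma$. Its trace is the expansion $\theta=H+\tr_\nu K$, where $H$ is the
mean curvature and $\tr_\nu$ is the trace over $\nu^\perp$. We write
$\theta[f]$ for the expansion of the level sets of a function $f$, with $\nu$
along $\nabla f$.

Call a surface \emph{common} if it is closed, connected, embedded in the
interior of $D$, and encloses both $B_1$ and $B_2$. Following the idea of
pretracking~\cite{SHP}, set
\begin{equation}
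 \Theta(t)=\inf_{S\ \mathrm{common}}\ \max_S\,\theta .
\end{equation}
No restriction is placed on the shape or genus of $S$. Throughout, we make two
assumptions.
\begin{itemize}
\item[(A1)] On every slice $\theta<0$ on $\partial B_1$ and $\partial B_2$, and
$\theta>0$ on $\partial B_0$.
\item[(A2)] $\Theta(0)>0>\Theta(t_1)$.
\end{itemize}
Thus the excision surfaces are outer trapped, the outer boundary is untrapped,
and the holes are separate at the start and merged at the end.

By (A1) there are $c_0>0$ and fixed closed collars of the boundary, foliated by
surfaces with $\theta<-2c_0$ near $B_1,B_2$ and $\theta>2c_0$ near
$\partial B_0$. Comparison at a point of tangency shows that a common surface
with $|\theta|\le c_0$ avoids these collars. Only small values of $\Theta$
matter, so we truncate it to $[-c_0,c_0]$.

Two lemmas are needed, neither of which uses the field equations. The first
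extends the smoothing of concave corners due to Kriele and Hayward~\cite{KH}.

\medskip\noindent\textbf{Lemma 1.}
\emph{Let $Z$ be a compact subset of the interior of $B_0$. Suppose that $B_1$
and $B_2$ lie in the interior of $Z$ and in the same component. Suppose that
near each $x\in\partial Z$ there is a smooth $f$ with $f(x)=0$, $df\ne0$,
$\{f\le0\}\subset Z$ and $\theta[f](x)<c$. Then some common surface has
$\theta<c$.}

\emph{Proof.}
Replacing $K$ by $K-c\gamma/2$, we may take $c=0$. Replace each $f(y)$ by
$f(y)+\eta(|y-x|^2-\rho^2/2)$, with first $\eta$ and then $\rho$ small. The new
function is negative at $x$ and has $\theta[f]<0$ for $|y-x|\le2\rho$. On the
part of the shell $\rho\le|y-x|\le2\rho$ outside $Z$ it is at least
$\eta\rho^2/2$.

Choose finitely many such $f_i$ so that the sets
$\{f_i<0,\ |y-x_i|<\rho_i\}$ cover $\partial Z$. By Sard's theorem we may add
small constants so that the $f_i$ vanishing at any given point have linearly
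independent gradients there. Let $\omega_i\ge0$ be a cutoff equal to $1$ on the
ball of radius $\rho_i$ and supported in that of radius $2\rho_i$. Put
\[
 G=\sum_i\omega_ie^{-\Lambda f_i},\qquad W=Z\cup\{G\ge1\}.
\]

Since $G>1$ on $\partial Z$, a point $y\in\partial W$ lies outside $Z$ and has
$G=1$. Hence all $f_i(y)\ge0$. Call $i$ active if $f_i(y)\le\eta_0$. For small
$\eta_0$, independent of $y$ and $\Lambda$, the active indices have
$\omega_i=1$ near $y$ and uniformly independent gradients. The other terms of
$G$ tend to zero with two derivatives as $\Lambda\to\infty$.

The active weights $p_i=e^{-\Lambda f_i}$ therefore sum to $1+o(1)$, and
$-\nabla G/\Lambda=\sum p_i\nabla f_i+o(1)$. So $\partial W$ is smooth, and its
outward normal $\nu$ stays a fixed angle away from each active $-\nabla f_i$.
Differentiation gives
\begin{multline*}
 \Lambda^{-1}|\nabla G|\,\theta=\sum p_i\Big[\tr_\nu\nabla^2f_i
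 +(\nu\cdot\nabla f_i)\tr_\nu K\\
 -\Lambda|\nabla^\top f_i|^2\Big]+o(1),
\end{multline*}
where $\nabla^\top$ is the tangential gradient. If $\nu$ is within a small fixed
angle of $\nabla f_i$, the first two terms are together close to
$|\nabla f_i|\,\theta[f_i]<0$. Otherwise the last term dominates. Thus
$\theta<0$ on $\partial W$ for large $\Lambda$. Take the outer boundary of the
component of $W$ containing $B_1$ and $B_2$. \done

The second lemma comes from the following theorem of Andersson and
Metzger~\cite{AM} (see also~\cite{Eichmair}). For any smooth data satisfying
(A1), consider the union of all regions enclosed by surfaces homologous to
$\partial B_0$ with $\theta\le0$. Its boundary is smooth and embedded, with
$\theta=0$. The area and second fundamental form of this boundary are bounded
in terms of the curvature of $\gamma$, the $C^1$ norm of $K$, the volume, and
the injectivity radius outside the collars.

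\medskip\noindent\textbf{Lemma 2.}
\emph{If $\Theta<c$ and $|c|<c_0$, there is a common surface with
$\theta\equiv c$ and uniformly bounded area and second fundamental form.}

\emph{Proof.}
Apply that theorem to $(\gamma,K-c\gamma/2)$. One component of the union
contains both holes. Take its outer boundary. \done

We call these surfaces \emph{regular}. Taking $c=0$ shows that a slice contains
a common AH if $\Theta<0$. It contains none if $\Theta>0$.

Numerical data $\tilde q(t)$ are taken to be smooth interpolants on $D$,
continuous in $t$ and bounded in $C^2$ by a fixed constant. They need not
satisfy the constraints or any other equation. Their error is
\[
 \varepsilon=\sup_t\big(\|\tilde\gamma-\gamma\|_{C^1}+\|\tilde K-K\|_{C^0}\big),
\]
which we assume small. On a surface of bounded curvature the two expansions
differ by $O(\varepsilon)$. Applying Lemma~2 to each data set in turn gives
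\begin{equation}\label{lip}
 |\tilde\Theta-\Theta|\le C\varepsilon .
\end{equation}
The same estimate holds between any two such data sets. In particular $\Theta$
is Lipschitz in $t$, and $\tilde\Theta$ is continuous. We let $\tilde T$ denote
any zero of $\tilde\Theta$. The infimum of the times at which $\tilde q$
contains a common AH is one such zero.

At a zero $T$ of $\Theta$, a \emph{first horizon} is an immersed surface in the
slice $t=T$ that has $\theta=0$ and is a smooth limit of common surfaces. It
may touch itself. For a smooth family of data, elliptic regularity bounds all
derivatives of regular surfaces. Any sequence of them with $(t,c)\to(T,0)$
therefore has a subsequence converging to a first horizon.

We also use the standard variation formulae~\cite{AMS}. A displacement $u\nu$
changes $\theta$ to first order by $Lu$, where $L$ is minus the Laplacian plus
lower order terms. On a closed connected surface $L$ and its adjoint have a
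common simple principal eigenvalue, with positive eigenfunctions. Moving a
surface along its outgoing null geodesics for a coordinate time $s$ gives the
Raychaudhuri equation
\begin{equation}\label{ray}
 \partial_s\theta=b\,\theta-\alpha|\sigma|^2,
\end{equation}
with $b$ smooth. In an affine parameter,
\begin{equation}\label{ric}
 \chi'+\chi^2+\mathcal R=0,
\end{equation}
where the tidal operator $\mathcal Re=R(e,\ell)\ell$ on $\ell^\perp/\ell$ is
symmetric and trace-free.

\emph{Results.}
If $\Theta$ vanished on an interval, an arbitrarily small multiple of $\gamma$
added to $K$ would move the merger by a finite time. Our main result rules this
out.

\medskip\noindent\textbf{Theorem 1.}
\emph{(i) In every gauge satisfying (A1) and (A2), $\Theta$ has exactly one
zero $T$. There are $\mu>0$ and an odd integer $m$ with
$|\Theta(t)|\ge\mu|t-T|^m$ on $[0,t_1]$. Consequently
\begin{equation}\label{main}
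 |\tilde T-T|\le C\varepsilon^{1/m}.
\end{equation}
(ii) One may take $m=1$ if no first horizon has $\sigma\equiv0$. This condition
holds in the gauge $(t+P(t,x),x)$ for Lebesgue almost every sufficiently small
polynomial $P$ of degree at most $7$.}

\emph{Proof.}
Let $T$ be any zero of $\Theta$, and $S$ a first horizon. Let $\mathcal N$ be
the null hypersurface generated by $\ell$ from $S$. The \emph{order} of $S$ is
the least $j\ge0$ such that $\partial_s^j\sigma\ne0$ somewhere on $S$.

\emph{Step 1: the order is finite.}
Suppose it is not. By \eqref{ray} and \eqref{ric}, $\mathcal R$ vanishes to
infinite order on every generator, and hence identically by analyticity. Then
$\chi\equiv0$. So $\mathcal N$ has no focal points and is totally geodesic. Each
small sheet of it lies in the exponential image of a null hyperplane, so
$\mathcal N$ is a connected, analytically immersed hypersurface.

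We claim that any time section of $\mathcal N$ which is a smooth limit of common
surfaces is embedded. At a multiple point of the section all sheets are tangent,
since a transversal crossing would persist in the approximating surfaces. Near
that point these surfaces consist of disjoint graphs, and consecutive graphs
have opposite outward normals. So two sheets $\mathcal N_1,\mathcal N_2$ of
$\mathcal N$ pass through the point, with generators $\ell=n+\nu$ and $k=n-\nu$.
They cross in an analytic spacelike surface $Q$.

We now use the local argument behind Hawking's rigidity
theorem~\cite{Hawking,FRW}. The vacuum metric to the future of
$\mathcal N_1\cup\mathcal N_2$ is locally determined by the induced metrics on
the two sheets, as functions of the affine parameters, together with
$g(\ell,k)$ and the normal connection on $Q$~\cite{Rendall}. Since $\chi=0$ on
both sheets, these data are unchanged by a constant rescaling
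$(\ell,k)\to(e^a\ell,e^{-a}k)$. The boost in normal exponential coordinates
about $Q$ is therefore an isometry of the future wedge, and by analyticity of a
full neighbourhood of the point. Its generator $\xi$ satisfies
\begin{equation}\label{boost}
 \nabla_\ell\xi=\ell\ \text{ on }\mathcal N_1,\qquad
 \nabla_k\xi=-k\ \text{ on }\mathcal N_2 .
\end{equation}

On a simply connected analytic spacetime every local Killing field extends
globally~\cite{Nomizu}. The first equation in \eqref{boost} is analytic and
independent of the scale of $\ell$, so it holds on all of the connected
hypersurface $\mathcal N$. On $\mathcal N_2$ it reads $\nabla_k\xi=k$, which
contradicts the second equation. This proves the claim.

In particular $S$ is a common surface. Follow $\mathcal N$ into the past. Being
common is an open condition on its sections. It is also closed: common sections
have $\theta=0$ and so avoid the collars, and their limit is embedded by the
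claim. Hence the section at $t=0$ is a common surface with $\theta=0$. This
contradicts $\Theta(0)>0$.

\emph{Step 2: $\Theta$ crosses zero at a definite rate.}
Write $c^+=\max(c,0)$. We show that there are $\delta>0$ and an odd $m$ such that
\begin{equation}\label{cross}
 \Theta(t+s)\le2c^+-\delta s^m
\end{equation}
whenever $\Theta(t)<c$, $s>0$, and $|t-T|$, $|c|$, $s$ are all less than $\delta$.

Otherwise there are counterexamples $(t_i,c_i,s_i)$ for $\delta=1/i$ and
$m=2i+1$. Let $S_i$ be regular surfaces at time $t_i$ with $\theta\equiv c_i$.
Along a subsequence they converge to a first horizon $S$, whose order $j$ is
finite. Let $S_i^s$ be the immersed surface obtained by following the outgoing
light rays from $S_i$ for a time $s$.

On some open set $V\subset S$, one component of $\partial_s^j\sigma$ is bounded
away from zero for large $i$ and small $s$. The $j$th finite difference of that
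component of $\sigma$, with step $s/(j+1)$, is then at least a constant times
$s^j$ in modulus. Squaring and integrating over the starting point gives
$\int_0^s|\sigma|^2\ge\mathrm{const}\cdot s^{2j+1}$ on $V$. Integrating
\eqref{ray}, we find on $S_i^s$
\begin{align*}
 \theta&\le2c_i^+&&\text{everywhere},\\
 \theta&\le2c_i^+-\mu_1s^{2j+1}&&\text{on }V,
\end{align*}
with $\mu_1>0$ independent of $i$.

Next we spread this gain over the whole surface. Since $S$ is connected, it
carries a function $v\ge0$ with no critical point outside $V$. For large
$\Lambda$, the positive function $u=e^{\Lambda v}$ obeys
\[
 Lu=\big(-\Lambda^2|\nabla v|^2+O(\Lambda)\big)u\le-2\quad\text{outside }V .
\]
Displace $S_i^{s_i}$ outward by $\eta u$, where $\eta=\mu_2s_i^{2j+1}$. The
expansion changes by $\eta(Lu+o(1))$, uniformly as $i\to\infty$. If $\mu_2$ is
small compared with $\mu_1$, the resulting surface has $\theta<2c_i^+-\eta$
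everywhere.

This surface may intersect itself. To deal with that, identify nearby slices
along their normals. Both motions are then strictly outward. Let $Z$ be the
region enclosed by $S_i$ together with all points swept out by the two motions.
Points reached before the end are interior to $Z$. So each point of $\partial Z$
lies on a sheet of the final surface whose inner side is in $Z$. Lemma~1 gives
\[
 \Theta(t_i+s_i)\le2c_i^+-\mu_2s_i^{2j+1},
\]
which contradicts the choice of the sequence. This proves \eqref{cross}. If
every first horizon has order $0$, the same argument works with $m=1$
throughout.

In \eqref{cross}, take first $t=T$ and $c\downarrow0$, and then $t=T-s$ and
$c\downarrow\Theta(t)$. For small $s$ this gives
\[
 \Theta(T+s)\le-\delta s^m,\qquad\Theta(T-s)\ge\tfrac12\delta s^m .
\]
Every zero of the continuous function $\Theta$ is thus an isolated change from
positive to negative values, so there is only one. Compactness extends the lower
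bound to $[0,t_1]$. Finally, \eqref{lip} gives
$|\Theta(\tilde T)|\le C\varepsilon$, and \eqref{main} follows.

\emph{Step 3: generically the order is zero.}
Let $S$ have order $j\ge1$, so that $\chi=0$ on $S$. The direction of $\ell$ is
then parallel along $S$. Thus $S$ lifts to a horizontal surface in the
six-dimensional bundle $\mathcal P$ of null directions. By \eqref{ric}, the
derivatives $\mathcal R^{(i)}$ along the generators vanish on $S$ for $i<j-1$,
while $\mathcal R^{(j-1)}\ne0$ at some point. Near that point the lift is tangent
to one of countably many smooth plane fields, defined on open subsets of
$\mathcal P$ independently of the gauge. To see this we distinguish two cases.

Suppose $j=1$. Since the direction of $\ell$ is parallel,
$R(e_1,e_2)\ell\propto\ell$ for a tangent basis $e_1,e_2$. Replacing $e_A$ by
$e_A+a_A\ell$ changes $R(e_1,e_2)\ell$ by $a_2\mathcal Re_1-a_1\mathcal Re_2$
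modulo $\ell$. A nonzero symmetric trace-free $2\times2$ matrix is invertible.
So wherever $\mathcal R\ne0$ the condition selects exactly one spacelike plane
in $\ell^\perp$, and we take its horizontal lift.

Suppose $j\ge2$. Fix countably many local frames covering $\mathcal P$. In one of
them, some component $\Phi$ of $\mathcal R^{(j-2)}$ vanishes on the lift and has
nonzero derivative along the generator. The tangent plane is then the kernel of
$d\Phi$ in the horizontal lift of $\ell^\perp$.

Hence the lift contains an integral curve of one of countably many fixed vector
fields $X$, each with nonzero projection to $\mathcal M$. We finish with the
usual transversality count. If $S$ lies in a level set of $t+P$, then at some
point of $\mathcal P$
\[
 X^i(t+P)=0,\qquad i=1,\dots,7 .
\]
These are seven independent affine conditions on $P$, because polynomials of
degree at most $7$ realise every $7$-jet along a regular curve. As
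$\dim\mathcal P=6$, the $P$ for which they hold somewhere form a set of measure
zero. For small $P$ the new gauge still satisfies (A1) and (A2), so Step~1
applies to it. For almost every such $P$, all first horizons therefore have order
$0$. \done

The rate $m=1$ is optimal. Adding $\varepsilon\gamma/2$ to $K$ raises $\Theta$ by
$\varepsilon$ near $T$, and $\Theta$ is Lipschitz, so $T$ moves by at least a
constant times $\varepsilon$.

Richardson extrapolation requires an asymptotic form for the error. Suppose that
a first horizon $S$ is embedded. Its principal eigenvalue is zero, since
otherwise a small displacement along the eigenfunction, inward or outward, would
give $\Theta(T)<0$. Let $\psi>0$ span the kernel of the adjoint of $L$, and write
$\langle w\rangle=\int_S\psi w\big/\int_S\psi$.

\medskip\noindent\textbf{Theorem 2.}
\emph{Assume that all first horizons are embedded and that none has
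$\sigma\equiv0$. Let $\tilde q=q+ae+o(a)$ as $a\downarrow0$, in the norm defining
$\varepsilon$, with $e$ smooth. Let $\vartheta$ be the first variation of
$\theta$ under $e$ on a fixed surface. Then $\tilde T=T+a\tau+o(a)$, where
\begin{equation}\label{tau}
 \tau=\min_S\frac{\langle\vartheta\rangle}{\langle\alpha|\sigma|^2\rangle}
\end{equation}
and the minimum is over first horizons.}

\emph{Proof.}
We use the reduction of~\cite{AMMS} near each first horizon $S$. The map
$(u,F)\mapsto(Lu-F,\int_Su)$, with $F$ a constant, is an isomorphism of H\"older
spaces. For the data $q(t)+ae(t)$, the implicit function theorem thus gives
normal graphs $u$ over $S$ with $\int_Su=\lambda$ and constant expansion
$F(\lambda,t,a)$. At $(0,T,0)$, $\partial_\lambda u$ is the positive
eigenfunction, so the graphs foliate a fixed neighbourhood of $S$.

The vector $\partial_t-\alpha\ell$ is tangent to the slice, so its contribution to
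$\partial_t\theta$ lies in the range of $L$. By \eqref{ray}, at $(0,T,0)$,
\[
 \partial_tF=-\langle\alpha|\sigma|^2\rangle,\qquad
 \partial_aF=\langle\vartheta\rangle .
\]
Also $F(\lambda,T,0)\ge0$, because $\Theta(T)=0$.

Let $\Theta_a$ refer to the data $q+ae$. By \eqref{lip},
$\Theta_a(\tilde T)=o(a)$. By Theorem~1, $(\tilde T-T)/a$ is bounded; let $\tau'$
be its limit along some sequence. For every $S$ we have
$\Theta_a(\tilde T)\le F(0,\tilde T,a)$, and so
$\tau'\langle\alpha|\sigma|^2\rangle\le\langle\vartheta\rangle$.

Conversely, take regular surfaces for $q+ae$ at time $\tilde T$, with expansion
$c=o(a)$. A subsequence converges to a first horizon $S$. The outermost leaf
meeting such a surface touches it from outside, and its label $\lambda$ tends to
zero. Therefore
\[
 c\ge F(\lambda,\tilde T,a)\ge
 a\big(\langle\vartheta\rangle-\tau'\langle\alpha|\sigma|^2\rangle+o(1)\big).
\]
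This is the opposite inequality for that $S$. Hence the minimum is attained and
$\tau'=\tau$. \done

For a scheme of order $p$ with grid spacing $h$, one takes $a=h^p$.
Equation~\eqref{tau} shows that a small lapse on the new horizon amplifies a
given error $\vartheta$, while the shift does not enter the denominator.

The theorem also gives the gauge dependence of the continuum value. Replace $t$
by $t+a\zeta(t,x)$. A surface at fixed new coordinates is displaced by
$-a\zeta\partial_t$ to first order, so $\vartheta=\zeta\alpha|\sigma|^2$ modulo
the range of $L$. Thus
\begin{equation}\label{gauge}
 \tau=\min_S\frac{\langle\zeta\,\alpha|\sigma|^2\rangle}
 {\langle\alpha|\sigma|^2\rangle}.
\end{equation}
Only the values of $\zeta$ on the first horizons matter, and none of its
derivatives.

We can now treat the last orbit. Let $\phi(t)$ be the azimuth of an individual AH
centroid, assumed smooth with $\Omega=\dot\phi>0$. The duration $\Delta$ of the
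last orbit is defined by
\[
 \phi(T)-\phi(T-\Delta)=2\pi ,
\]
and we assume $\Delta<T$. Subtracting this from the same relation for the
numerical quantities and using \eqref{main} gives
\begin{equation}
 |\tilde\Delta-\Delta|\le C\big(\varepsilon^{1/m}+\sup|\tilde\phi-\phi|\big).
\end{equation}

In the setting of Theorem~2, suppose also that $\tilde\phi=\phi+a\phi_1+o(a)$
uniformly, with $\phi_1$ continuous. The implicit function theorem ensures this
when the individual AH is strictly stable and the expansion of $\tilde q$ holds in
$C^3$. Then $\tilde\Delta=\Delta+a\Delta_1+o(a)$, with
\begin{equation}\label{orbit}
 \Delta_1=\Big(1-\frac{\Omega(T)}{\Omega(T-\Delta)}\Big)\tau
 -\frac{\phi_1(T)-\phi_1(T-\Delta)}{\Omega(T-\Delta)} .
\end{equation}
So the leading error can be removed from $\Delta$ itself by extrapolation.

The limit does depend on the slicing. If $\zeta=1$ on the first horizons and
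$\zeta=0$ near the individual ones, the coordinate trajectories are unchanged but
$\tau=1$. Then $\Delta$ changes at first order whenever
$\Omega(T)\ne\Omega(T-\Delta)$. Agreement of trajectories between two gauges
therefore does not imply agreement of their last orbits.

It remains to detect the merger without a guess for the horizon. We use a discrete
form of Perron's method, whose continuum version was applied to marginal surfaces
in~\cite{Eichmair}. Flows provide a different global approach~\cite{BM}.

Fix a large constant $R_0$ and a small $r>0$, and divide $\mathbb R^3$ into closed
cubes of side $r^3$. Let $Z$ consist initially of the cubes that meet $B_0$ less
the outer half of its collar. Cubes that meet $B_1$, $B_2$ or the inner halves of
their collars are permanent. For any other cube, with centre $x$, consider the
finitely many polynomials
\[
 f(y)=f_0+f_1\cdot(y-x)+f_2(y-x,y-x)
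\]
with coefficients in $r^3\mathbb Z$ and
\[
 -1\le f_0<-2r^3,\quad\tfrac12\le|f_1|\le\tfrac32,\quad|f_2|\le R_0 .
\]
The cube is \emph{supported} by $Z$ if, for one such $f$,
\begin{itemize}
\item[(a)] the numerical expansion $\tilde\theta[f](x)$ is negative, and
\item[(b)] $Z$ contains every cube that meets the sphere $|y-x|=r$ and has
$f\le2r^3$ at its centre.
\end{itemize}
Delete unsupported non-permanent cubes, in any order, until none remain. Report a
merger if $B_1$ and $B_2$ are still connected in $Z$. The number of operations is
polynomial in $1/r$.

\medskip\noindent\textbf{Theorem 3.}
\emph{If $R_0$ is large enough, there is a constant $C$ such that, for small
$\varepsilon$ and $r$, a merger is reported if $\Theta<-C(\varepsilon+r)$ and is
not reported if $\Theta>C(\varepsilon+r)$. If the test is run at time intervals
$r$, the first report differs from $T$ by $O((\varepsilon+r)^{1/m})$.}

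\emph{Proof.}
Suppose a merger is reported. To each surviving non-permanent cube attach the cap
$\{f\le0,\ |y-x|\le r\}$ of a supporting $f$. Let $U$ be the union of these caps
with $B_1$, $B_2$ and their collars. For small $r$ we have $|\partial f|\le2$
within distance $2r$ of $x$. So each such cube is interior to its cap, and $Z$
lies in the interior of $U$.

By (b), the spherical part of the boundary of each cap lies in $Z$. A point of
$\partial U$ thus lies either on the outer leaf of an inner collar, or on $\{f=0\}$
with $|y-x|<r$. In the first case $\theta<0$, and in the second (a) gives
$\theta[f]<C(\varepsilon+r)$. Lemma~1 yields $\Theta<C(\varepsilon+r)$.

Conversely, suppose $\Theta<c=-C_1(\varepsilon+r)$. Let $W$ be the region enclosed
by a regular surface with $\theta\equiv c$, and let $d$ be the Euclidean distance
to $W$. The cubes that meet $\{d\le4r\}$ form a connected set $Z^*$ containing both
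holes. We show that each non-permanent cube of $Z^*$ is supported by $Z^*$. None of
them can then be the first to be deleted, so a merger is reported.

If $d(x)\le3r$, condition (b) holds for every $f$. Condition (a) holds when $f_2$ is
a sufficiently negative multiple of the identity.

Otherwise $3r<d(x)<4r+r^3$. Let $\hat d\ge d$ be the distance to an intrinsic disc
of fixed small size in $\partial W$, centred at a point nearest to $x$. Within
distance $2r$ of $x$, the function $\hat d$ is smooth with uniformly bounded
derivatives. Moreover $\hat d(x)=d(x)$ and $\theta[\hat d](x)=c+O(r)$. Let $f$ be
the quadratic Taylor polynomial at $x$ of
\[
 \hat d(y)-4r-5r^3+\kappa r|y-x|^2 ,
\]
with rounded coefficients. It obeys the required bounds for small $r$. At the centre
of a cube meeting the sphere,
\[
 f\ge d-4r+(\kappa/2-C_2)r^3 ,
\]
with $C_2$ independent of $\kappa$. A large fixed $\kappa$ therefore gives (b).
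Finally $\tilde\theta[f](x)\le c+C_3(\varepsilon+r)$, with $C_3$ independent of
$C_1$, and choosing $C_1>C_3$ gives (a).

The last assertion follows from Theorem~1. \done

\emph{Conclusions.}
The duration of the last orbit rests on the trajectories and on the time of merger.
Reference~\cite{Diener} gave numerical evidence that the trajectories converge, for
one data set and three gauges. We have proved that the merger time converges for all
puncture data and all gauges satisfying (A1) and (A2), generically at the full order
of the scheme. The same holds for the last orbit, up to the error in the trajectory.
Analyticity was used only to exclude a non-expanding common horizon.

When the new horizon is embedded and has nonzero shear, Eqs.~\eqref{tau}
and~\eqref{orbit} justify extrapolating the merger time and the last orbit directly.
Equation~\eqref{gauge} gives, to first order, the dependence on the slicing that
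survives in the continuum limit.

There are limits to these statements. For a particular data set, including that
of~\cite{Diener}, (A1) and (A2) remain hypotheses to be checked. The constants depend
on the spacetime and are not explicit, so they do not yet give a numerical error bar
for $59M$. The finder uses $O(r^{-9})$ cubes, and a practical version with the same
guarantee remains to be developed.

\end{document}
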